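\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rem}[Theorem]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcU}{\mathcal U}
\newcommand{\msR}{\mathscr R}
\newcommand{\msQ}{\mathscr Q}
\newcommand{\msK}{\mathscr K}
\newcommand{\msE}{\mathscr E}
\newcommand{\bbK}{\mathbb K}
\newcommand{\ant}{\mathsf S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Znu}{\mcO_q(G_\nu\backslash\!\backslash G_{\R})}

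\title{A uniform proof that universal $K$-matrices realize quantum flag manifolds and quantum symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a connected, simply connected compact Lie group, and let $q>0$, $q\neq1$. De Commer and Matassa showed that the coideals defining the quantum flag manifolds and quantum symmetric spaces of $U$ arise from $*$-characters of a twisted reflection equation algebra. For symmetric spaces their proof runs through the classification and leaves five exceptional types open. We give a short proof which treats all types at once, these five included. Starting from the universal $K$-matrix of Balagovi\'c and Kolb, it uses extremal weight vectors, positivity of the Haar state and the classical Cartan--Helgason theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $U$ be a connected, simply connected compact Lie group, $G$ its complexification and $I$ the vertex set of its Dynkin diagram. Fix $q>0$ with $q\ne1$. A left coideal $*$-subalgebra $B\subseteq U_q(\mfu)$ plays the role of a subgroup of $U$, and the $B$-invariant elements of $\mcO_q(U)$ play that of the functions on the quotient. We consider two families.
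\begin{enumerate}
\item The Levi subalgebras $U_q(\mfk_S)$, for $S\subseteq I$, give the \emph{quantum flag manifolds} $\mcO_q(K_S\backslash U)$.
\item Letzter's coideals $U_q(\mfu^\theta)$ \cite{Let99,Kol14}, for $\theta$ an involution of $U$ in Satake form, give the \emph{quantum symmetric spaces} $\mcO_q(U^\theta\backslash U)$.
\end{enumerate}

Early examples of the second kind were built from solutions of the reflection equation \cite{NS95}. Such solutions are characters of a reflection equation algebra, and every character yields a pair of coideals \cite{DM03,KS09}. Balagovi\'c and Kolb \cite{BK19} found a universal solution for Letzter's coideals; see \cite{AV22,KY26} for later approaches. De Commer and Matassa \cite{DCM} then attached a $*$-algebra $\Znu$ to each pair $\nu=(\sigma,\epsilon)$, where $\sigma$ is a diagram involution and $\epsilon:I\to\R$ is $\sigma$-invariant. A $*$-character $\chi$ of this algebra induces $*$-homomorphisms into $\mcO_q(U)$ and $U_q(\mfu)$. We call their images $A_\chi$ and $B_\chi$; in \cite{DCM} they are written $\mcO_q(K\backslash U)$ and $U_q^{\mathrm f}(\mfk')$. We prove the two main theorems of \cite{DCM} in the following form.

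\begin{Theorem*}[Theorems \ref{FlagK}, \ref{FlagB} and \ref{FlagA}]
Let $S\subseteq I$, let $\tau_0$ be the diagram involution $-w_0$, and let $\nu=(\id,\epsilon)$ with $\epsilon$ the indicator function of $\tau_0(S)$. Then $\Znu$ has a $*$-character $\chi$ for which
\begin{itemize}
\item $A_\chi=\mcO_q(K_S\backslash U)$,
\item $B_\chi\subseteq U_q(\mfk_S)$, and these two algebras have the same weak closure.
\end{itemize}
\end{Theorem*}

\begin{Theorem*}[Theorems \ref{SymK}, \ref{SymB} and \ref{SymA}]
Let $\theta$ be a Satake involution of any type. Suppose that $\epsilon$ takes values in $\{\pm1\}$ and that the real forms $\mfg_\nu$ and $\mfg_\theta$ are conjugate under $G$. Then $\Znu$ has a $*$-character $\chi$ for which
\begin{itemize}
\item $A_\chi=\mcO_q(U^\theta\backslash U)$,
\item $B_\chi\subseteq U_q(\mfu^\theta)$, and these two algebras have the same weak closure.
\end{itemize}
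\end{Theorem*}

In \cite{DCM} the equality $A_\chi=\mcO_q(U^\theta\backslash U)$ is left open in types $EIII$, $EIV$, $EVI$, $EVII$ and $EIX$, apart from a sketch for $q$ near $1$. We know of no later treatment of these types. The symmetric case of \cite{DCM} has three long steps, which we replace as follows.
\begin{itemize}
\item \emph{Compatibility with $*$.} There, the adjoint of each factor of the $K$-matrix is computed, and the resulting sign is matched with $\nu$ using tables of Satake and Vogan diagrams. Here a uniqueness argument identifies the sign with the square of an element implementing $\theta$. This square is central, so conjugating $\theta$ to $\nu$ does not change it.
\item \emph{The algebra $B_\chi$.} One row of the matrix spanning $B_\chi$ can be written down, and the intertwining relation produces the others. This gives both the inclusion, which \cite{DCM} takes from \cite{Kol20}, and the density.
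\item \emph{The algebra $A_\chi$.} There, generators of the \emph{monoid} of spherical weights are located type by type, using tensor product tables, quantum exterior algebras and a computation for $F_4$. Here we only find weights of $A_\chi$ that generate the corresponding \emph{group}. Positivity of the Haar state then allows us to subtract weights.
\end{itemize}

Besides standard facts about quantum groups and Letzter's coideals, we quote two results: the existence theorem of \cite{BK19} and the classical description of spherical weights. Both are also inputs to \cite{DCM}. From \cite{DCM} itself we assume only definitions.

Several ideas come from earlier work. Sections \ref{SecChar} and \ref{SecFlag} condense arguments of \cite{DCM}, and Theorem \ref{FlagA} goes back to \cite{Sto03,DCN15}. Lemma \ref{Star} and the quantum part of Lemma \ref{Spherical} are known \cite{Let00,BW18,DCNTY19}, and are reproved for convenience. Intertwiners are characterized by their value on an extremal vector in \cite{BW18}. The central square is the usual invariant of a strong real form \cite{ABV92}. Lemma \ref{Extremal} extends to all dominant weights a lemma which \cite{DCM} proves for weights vanishing on the black vertices.

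The \emph{first section} fixes notation. The \emph{second section} recalls $\Znu$ and constructs its characters from $K$-matrices. The \emph{third} and \emph{fourth sections} treat flag manifolds and symmetric spaces respectively.

\section{Preliminaries}

\subsection{Quantized enveloping algebras}

Our conventions are those of \cite{DCM}; see \cite{Lus93,NT13} for background. Let $e_r,f_r,h_r$ be Chevalley generators of $\mfg$, with $e_r^*=f_r$. Thus $U=\{g\in G\mid g^*=g^{-1}\}$, with maximal torus $T$. We write $P\supseteq Q$ for the weight and root lattices, $P^+$ for the dominant weights, and $\mu\geq\mu'$ if $\mu-\mu'\in Q^+$. For $X\subseteq I$ we use $Q_X^+$, $w_X$, $\rho_X$, $\rho_X^\vee$ in the usual sense, and put $w_0=w_I$, $\rho=\rho_I$, $\tau_0=-w_0$. The inner product on weights is invariant under the Weyl group and the diagram involutions in use. The latter act on all our objects by permuting generators.

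The Hopf $*$-algebra $U_q(\mfu)$ has generators $E_r,F_r$ of weights $\pm\alpha_r$ and self-adjoint grouplike generators $K_\omega$, $\omega\in P$. With $K_r=K_{\alpha_r}$ and $q_r=q^{(\alpha_r,\alpha_r)/2}$,
\[
[E_r,F_s]=\delta_{rs}\frac{K_r-K_r^{-1}}{q_r-q_r^{-1}},\quad \Delta E_r=E_r\otimes1+K_r\otimes E_r,\quad \Delta F_r=F_r\otimes K_r^{-1}+1\otimes F_r,\quad E_r^*=F_rK_r.
\]
The counit is $\varepsilon$ and the antipode is $\ant$. The $E_r$ generate $U_q(\mfn)$ and the $F_r$ generate $U_q(\mfn^-)$.

A representation is a finite dimensional $*$-representation $V=\bigoplus_{\mu\in P}V(\mu)$, with $K_\omega=q^{(\omega,\mu)}$ on $V(\mu)$. Inner products are linear on the right, and $\xi^*=\langle\xi,-\rangle$. The irreducible representation $V_\varpi$ has unit highest and lowest weight vectors $\xi_\varpi$ and $\eta_\varpi$. We embed $U_q(\mfu)$ in $\mcU=\prod_\varpi\End(V_\varpi)$, and also $T$, with $t$ acting on $V(\mu)$ by $t^\mu$. A bar denotes weak closure in $\mcU$, that is, closure in the product topology. By functional calculus, a weakly closed $*$-subalgebra containing some of the $K_\omega$ contains $K_{\omega'}$ for each $\omega'$ in the real span of those $\omega$.

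The $R$-matrix is $\msR=\sum_{\beta\in Q^+}\msR_\beta\msQ$. Here $\msQ$ acts on $V(\mu)\otimes V'(\mu')$ by $q^{-(\mu,\mu')}$, and $\msR_\beta\in U_q(\mfn)_\beta\otimes U_q(\mfn^-)_{-\beta}$, with $\msR_0=1$ and $\msR_{\alpha_r}=(q_r^{-1}-q_r)E_r\otimes F_r$. It satisfies $\msR\Delta(x)=\Delta^{\mathrm{op}}(x)\msR$ and $\msR^*=\msR_{21}$. For $\zeta\neq0$ of weight $\mu$ and $\eta$ of weight $\mu-\beta$,
\begin{equation}\label{Rentry}
(\zeta^*\otimes1)\msR(\eta\otimes1)\in U_q(\mfn^-)_{-\beta}K_{\beta-\mu}.
\end{equation}
This element is non-zero if $\eta=\zeta$ or $\eta=F_r\zeta\neq0$.

We recall a standard presentation of tensor products \cite{PRV67}, \cite[\S23.3]{Lus93}.
\begin{itemize}
\item[(P)] Let $\lambda\in P^+$ and $n_r=(\lambda,\alpha_r^\vee)$. Let $m$ be a vector of weight zero in a representation $M$, with $E_r^{n_r+1}m=F_r^{n_r+1}m=0$ for all $r$. Then some intertwiner $V_\lambda\otimes V_{\tau_0\lambda}\to M$ sends $\xi_\lambda\otimes\eta_{\tau_0\lambda}$ to $m$.
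\end{itemize}

\subsection{Quantized function algebras}

The Hopf $*$-algebra $\mcO_q(U)$ consists of the matrix coefficients of representations, and $\mcO_q(G)$ is the same algebra without its involution. We write $Y_V\in\End(V)\otimes\mcO_q(G)$ for the matrix of coefficients of $V$, and $Y$ for the family of all $Y_V$. We let $U_q(\mfu)$ act by $(x\rhd f)(y)=f(yx)$. The Haar state $h$ is faithful, and distinct isotypic components are orthogonal for $\langle f,g\rangle=h(f^*g)$.

If $B$ is a left coideal subalgebra, meaning $\Delta B\subseteq U_q(\mfu)\otimes B$, then
\[
\mcO^B=\{f\in\mcO_q(U)\mid f(bx)=\varepsilon(b)f(x)\text{ for all }b\in B,\ x\in U_q(\mfu)\}
\]
is a subalgebra and a submodule. It is by definition $\mcO_q(K_S\backslash U)$ for $B=U_q(\mfk_S)$, and $\mcO_q(U^\theta\backslash U)$ for $B=U_q(\mfu^\theta)$.

\subsection{Braid operators}

Let $T_r\in\mcU$ be Lusztig's operator $T''_{r,1}$, and let $m_r=\exp(e_r)\exp(-f_r)\exp(e_r)\in U$. Products along reduced words for $w_X$ and $w_0$ are denoted $T_X,T_0$ and $m_X,m_0$. The operator $T_r$ lies in the closure of the algebra generated by $E_r,F_r,K_r^{\pm1}$. On an $\alpha_r$-string with its standard orthonormal basis $v_0,\dots,v_n$, it is given by $T_rv_j=(-1)^{n-j}q_r^{n/2+j(n-j)}v_{n-j}$ \cite[5.2.2]{Lus93}. Hence $T_r^*=T_re^{\pi ih_r}$. Moving these signs through a reduced word gives
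\begin{equation}\label{Tstar}
T_X^*=T_Xe^{2\pi i\rho_X^\vee}.
\end{equation}
In a basis of Lusztig's integral form of $V_\varpi$, the $T_r^{\pm1}$ are real matrices which are continuous in $q>0$ and equal $m_r^{\pm1}$ at $q=1$. This has the following consequence.
\begin{itemize}
\item[(S)] A word in the $T_r^{\pm1}$ with trivial image in the Weyl group acts on $\xi_\varpi$ by a real scalar. Its sign is the scalar by which the same word in the $m_r^{\pm1}$ acts at $q=1$.
\end{itemize}

\section{The twisted reflection equation algebra and its characters}\label{SecChar}

\subsection{The algebra $\Znu$}

Fix $\nu=(\sigma,\epsilon)$, and extend $\epsilon$ multiplicatively to $Q^+$, with $\epsilon_0=1$. Put
\[
\msR_\sigma=(\sigma\otimes\id)\msR=(\id\otimes\sigma)\msR,\qquad \msR_\epsilon=\sum_\beta\epsilon_\beta\msR_\beta\msQ,\qquad \msR_\nu=(\sigma\otimes\id)\msR_\epsilon .
\]
We write the definitions of \cite{DCM} in matrix form. The $*$-algebra $\mcO_q^{\nu,\id}(G_\R)$, with involution $\dagger$, contains $\mcO_q(G)$ as a subalgebra. Multiplication identifies it with $\mcO_q(G)^\dagger\otimes\mcO_q(G)$, and the cross relations are
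\begin{equation}\label{Cross}
Y_{13}\msR_{12}Y_{23}^\dagger=Y_{23}^\dagger\msR_{\nu,12}Y_{13}.
\end{equation}
The Hopf algebra $U_q(\mfg_\nu)$ acts on it from the right. For $a\in\Hom(V',V)$, its generators $K_\omega,E_r,F_r$ act on the entries of $\sigma(Y_V)^\dagger(a\otimes1)Y_{V'}$ by replacing $a$ with, respectively,
\begin{equation}\label{Act}
K_\omega^{-1}aK_\omega,\qquad K_r^{-1}(\epsilon_raE_r-E_ra),\qquad aF_r-\epsilon_rF_rK_raK_r^{-1}.
\end{equation}
The algebra $\Znu$ consists of the invariants of this action, equivalently the coinvariants of the dual Hopf algebra $\mcO_q(G_\nu)$.

Let $\msE\in\mcU$ act on $V_\varpi(\mu)$ by $\epsilon_{\varpi-\mu}$. Let $\Omega$ act on each copy of $V_{\varpi''}$ in $V_\varpi\otimes V_{\varpi'}$ by $\epsilon_{\varpi+\varpi'-\varpi''}$. Then $\Omega$ commutes with $\Delta(\mcU)$, and
\[
\msE\otimes\msE=\Omega\Delta(\msE),\qquad \msE_1\msR_\epsilon=\msR\msE_1.
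\]
Put $Z=\sigma(Y)^\dagger(\msE\otimes1)Y$, with entries $Z(\xi,\eta)$.

\begin{Lem}\label{Zlem}
The entries of $Z$ in bases of the $V_\varpi$ form a basis of $\Znu$. Moreover,
\[
Z^\dagger=(\sigma\otimes\id)Z,\qquad Z_{13}\msR_{\sigma,12}Z_{23}=\msR_{12}\Omega_{12}(\Delta\otimes\id)Z.
\]
\end{Lem}

\begin{proof}
By Peter--Weyl, $\mcO_q^{\nu,\id}(G_\R)$ is the direct sum of the spaces $V_\varpi^*\otimes\Hom(V_{\varpi'},V_\varpi)\otimes V_{\varpi'}$, with the action \eqref{Act} on the middle factor. A map $a$ is invariant exactly when it preserves weights, $E_ra=\epsilon_raE_r$ and $aF_r=\epsilon_rF_ra$. By the first two conditions $a\xi_{\varpi'}$ is zero or a highest weight vector of weight $\varpi'$. By the third, this vector determines $a$. So $a=0$ unless $\varpi=\varpi'$, and then the solutions are the multiples of $\msE$.

The formula for $Z^\dagger$ holds because $\msE^*=\msE=\sigma(\msE)$. Finally, \eqref{Cross} gives
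\[
Z_{13}\msR_{\sigma}Z_{23}=\sigma(Y)^\dagger_{13}\sigma(Y)^\dagger_{23}\,\msE_1\msR_\epsilon\msE_2\,Y_{13}Y_{23}
=(\Delta^{\mathrm{op}}\otimes\id)(\sigma(Y)^\dagger)\,\msR\,\Omega\Delta(\msE)\,(\Delta\otimes\id)(Y),
\]
and we move $\msR\Omega$ to the left.
\end{proof}

\subsection{Characters and their coideals}

\begin{Def}[\cite{DCM}]
An element $\msK\in\mcU$ is a \emph{$*$-compatible $\nu$-modified universal $K$-matrix} if
\[
\varepsilon(\msK)=1,\qquad\sigma(\msK)^*=\msK,\qquad \msK_1\msR_\sigma\msK_2=\msR\,\Omega\Delta(\msK).
\]
\end{Def}

\begin{Prop}
For such $\msK$, the formula $(\id\otimes\chi)Z=\msK$ defines a unital $*$-character of $\Znu$.
\end{Prop}

\begin{proof}
By Lemma \ref{Zlem}, $\chi$ is a well-defined unital $*$-preserving functional, and it sends $Z_{13}\msR_\sigma Z_{23}$ to $\msK_1\msR_\sigma\msK_2$. The map $a\otimes b\mapsto a_1\msR_\sigma b_2$ on $\End(V)\otimes\End(V')$ is triangular in a basis of weight matrix units, with non-zero diagonal. It is therefore injective, and $\chi$ is multiplicative.
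\end{proof}

Let $\mcO_q(G_\R)$ be the algebra \eqref{Cross} with $\msR_\nu=\msR$. It coacts on $\mcO_q^{\nu,\id}(G_\R)$ by $Y\mapsto Y_{12}Y_{13}$, so that $Z\mapsto\sigma(Y)_{13}^\dagger Z_{12}Y_{13}$. It has $*$-homomorphisms to $\mcO_q(U)$ and $U_q(\mfu)$ given by $Y\mapsto Y$ and $Y\mapsto\msR$; for these, \eqref{Cross} becomes the RTT relation and the Yang--Baxter equation. Composing the coaction with $\chi$ and these two maps defines the unital $*$-homomorphisms $\phi$ and $\hat\phi$ of \cite{DCM}. Explicitly, $f_{\xi,\eta}=\phi(Z(\xi,\eta))$ and $\bbK=(\id\otimes\hat\phi)Z$ are
\begin{equation}\label{Images}
f_{\xi,\eta}(x)=\langle\xi,\ant(\sigma x_{(1)})\msK x_{(2)}\eta\rangle,\qquad \bbK=\msR_{\sigma,21}\msK_1\msR.
\end{equation}
Thus the $*$-algebra $A_\chi$ is the span of the $f_{\xi,\eta}$, and it is a submodule of $\mcO_q(U)$. The $*$-algebra $B_\chi$ is the span of the entries $\bbK_\xi(\eta)$ of the \emph{rows} $\bbK_\xi=(\xi^*\otimes1)\bbK\in V^*\otimes U_q(\mfu)$.

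\begin{Lem}\label{Easy}
Let $B$ be a left coideal subalgebra with $\msK b=\sigma(b)\msK$ for all $b\in B$. Then $A_\chi\subseteq\mcO^B$, and
\[
(\sigma\otimes\id)(\Delta b)\,\bbK=\bbK\,\Delta b,\qquad b\in B.
\]
\end{Lem}

\begin{proof}
Since $b_{(2)}\in B$, we have $\ant(\sigma b_{(1)})\msK b_{(2)}=\varepsilon(b)\msK$, which is the first claim. For the second, move $\Delta b$ through the three factors of $\bbK$, from right to left. It becomes in turn $\Delta^{\mathrm{op}}b$, $(\sigma\otimes\id)\Delta^{\mathrm{op}}b$ and $(\sigma\otimes\id)\Delta b$.
\end{proof}

\section{Quantum flag manifolds}\label{SecFlag}

Let $B=U_q(\mfk_S)$ be generated by all $K_\omega$ and the $E_r,F_r$ with $r\in S$. Let $\sigma=\id$, and let $\epsilon$ be the indicator function of $\tau_0(S)$.

\subsection{The $K$-matrix}

Let $\msK$ act on $V_\varpi(\mu)$ by $\epsilon_{\varpi-w_0\mu}$. This is the orthogonal projection onto
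\[
\bigoplus_{\beta\in Q_S^+}V_\varpi(w_0\varpi+\beta)=B\eta_\varpi,
\]
so it commutes with $B$. For $\beta\notin Q_S^+$ we have $\msK U_q(\mfn)_\beta=0=U_q(\mfn^-)_{-\beta}\msK$. Putting $\msR^S=\sum_{\beta\in Q_S^+}\msR_\beta\msQ$, we get
\begin{equation}\label{RS}
\msK_1\msR=\msK_1\msR^S=\msR^S\msK_1,\qquad\msR\msK_2=\msR^S\msK_2.
\end{equation}

\begin{Theorem}\label{FlagK}
The element $\msK$ is a $*$-compatible $\nu$-modified universal $K$-matrix.
\end{Theorem}

\begin{proof}
It is self-adjoint and $\varepsilon(\msK)=1$. Multiplicativity of $\epsilon$ gives $\Omega\Delta(\msK)=\msK_1\msK_2$, and \eqref{RS} gives $\msK_1\msR\msK_2=\msR\msK_1\msK_2$.
\end{proof}

\subsection{Comparison of $B_\chi$ and $U_q(\mfk_S)$}

\begin{Theorem}\label{FlagB}
We have $B_\chi\subseteq B$ and $\overline{B_\chi}=\overline B$.
\end{Theorem}

\begin{proof}
By \eqref{RS}, $\bbK=\msR^S_{21}\msK_1\msR^S$, whose entries lie in $B$. Let $\varpi$ be regular, and let $\zeta$ be a highest weight vector of the $B$-module $B\eta_\varpi$. Its weight is $\mu=w_Sw_0\varpi$, and $F_r\zeta\neq0$ for $r\in S$. We have $\bbK_\zeta=(\zeta^*\otimes K_{-\mu})\msR^S$. By \eqref{Rentry}, $B_\chi$ contains $K_{-2\mu}$ and $F_rK_{\alpha_r-2\mu}$ for $r\in S$. These $\mu$ span $P\otimes\R$, so the $*$-algebra $\overline{B_\chi}$ contains all generators of $B$.
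\end{proof}

\subsection{Comparison of $A_\chi$ and $\mcO_q(K_S\backslash U)$}

\begin{Theorem}\label{FlagA}
We have $A_\chi=\mcO_q(K_S\backslash U)$.
\end{Theorem}

\begin{proof}
Lemma \ref{Easy} gives one inclusion. The right side is spanned by functions $x\mapsto\ell(xv)$, where $v\in V$ and $\ell\in V^*$ satisfies $\ell b=\varepsilon(b)\ell$ for $b\in B$. Given $\ell$, choose $\varpi$ such that $n_r=(\tau_0\varpi,\alpha_r^\vee)$ is zero for $r\in S$ and at least $\dim V$ otherwise. Then $\ell E_r^{n_r+1}=\ell F_r^{n_r+1}=0$ for all $r$, and $\msK$ acts on $V_\varpi$ as $\eta_\varpi\eta_\varpi^*$.

Make $\End(V_\varpi)$ a right module by $a\lhd x=\ant(x_{(1)})ax_{(2)}$. If right modules are turned into left modules by $\ant^{-1}$, it becomes $V_{\tau_0\varpi}\otimes V_\varpi$, with $\msK$ corresponding to $\xi_{\tau_0\varpi}\otimes\eta_\varpi$. So (P) gives a right module map $\Psi:\End(V_\varpi)\to V^*$ with $\Psi(\msK)=\ell$. Hence $\ell(xv)=\Psi(\msK\lhd x)(v)$, which by \eqref{Images} is a linear combination of the $f_{\xi,\eta}(x)$.
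\end{proof}

\section{Quantum symmetric spaces}

\subsection{Satake involutions and their coideals}

Fix a Satake diagram $(X,\tau)$. Thus $X\subseteq I$, the diagram involution $\tau$ preserves $X$ and acts on it as $-w_X$, and $(\alpha_r,\rho_X^\vee)\in\Z$ whenever $\tau r=r$. Fix signs $z_r$ with $z_r=1$ if $(\alpha_r,\rho_X^\vee)\in\Z$, and $z_rz_{\tau r}=-1$ otherwise. The involution $\tau_0$ commutes with $\tau$ and preserves $X$, and $z$ is invariant under $\sigma:=\tau\tau_0$ \cite[Remark 7.2]{BK19}. The Satake involution is
\[
\theta=\Ad(\tilde z)\circ\sigma\circ\Ad(m_0m_X),\qquad \tilde z\in T,\quad\tilde z^{\alpha_r}=z_r .
\]
It acts on weights by $\Theta=-w_X\tau$. So $\Theta\alpha_r=\alpha_r$ for $r\in X$, and $\Theta\alpha_r<0$ otherwise. In particular $(1-\Theta)Q^+\subseteq Q^+$. We will use the involution $w=w_Xw_0=\Theta\sigma=\sigma\Theta$.

Choose $t_0\in T$ with $t_0^{\alpha_r}=z_{\tau r}$. Inverting the formula for $\theta=\theta^{-1}$ gives
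\begin{equation}\label{gtheta}
\theta=\sigma\circ\Ad(g_\theta),\qquad g_\theta=t_0m_X^{-1}m_0^{-1}\in U.
\end{equation}
As $\theta^2=\id$, the element $c=\sigma(g_\theta)g_\theta$ is \emph{central} in $U$.

From now on $B=U_q(\mfu^\theta)$. This algebra is generated by the $K_\omega$ with $\Theta\omega=\omega$, the $E_r,F_r$ with $r\in X$, and
\[
C_r=E_r+y_r\,T_XF_{\tau r}T_X^{-1}K_r,\qquad r\notin X,
\]
where $y_r=-z_{\tau r}q^{(\alpha_r^+,\alpha_r^+)}$ and $\alpha_r^+=\frac12(\alpha_r+\Theta\alpha_r)$. It is a $\sigma$-invariant left coideal \cite{Let99,Kol14}. Put $C_r=E_r$ for $r\in X$. For $r\notin X$ we have $T_XF_{\tau r}T_X^{-1}\in U_q(\mfn^-)_{\Theta\alpha_r}$. So for all $r\in I$,
\begin{equation}\label{DeltaC}
\Delta C_r=E_r\otimes1+K_r\otimes C_r+\sum_iu_i\otimes b_i,
\end{equation}
with $b_i\in B$ and the $u_i$ of weights $<0$.

\begin{Lem}\label{Cyclic}
We have $V_\varpi=B\eta_\varpi=B^*\xi_\varpi$.
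\end{Lem}

\begin{proof}
For $\mu>w_0\varpi$, the space $V_\varpi(\mu)$ is spanned by the vectors $E_rv=C_rv-(C_r-E_r)v$ with $v$ of weight $\mu-\alpha_r$. Both $v$ and $(C_r-E_r)v$ have weight $<\mu$, so induction gives the first equality. For the second use $C_r^*$ and descending induction.
\end{proof}

\begin{Lem}\label{Star}
The algebra $\overline B$ is closed under $*$.
\end{Lem}

\begin{proof}
Only $C_r^*$ for $r\notin X$ needs attention. By \eqref{Tstar} and $z_rz_{\tau r}=(-1)^{(\alpha_r,2\rho_X^\vee)}$,
\[
C_r^*=F_rK_r+y_rz_rz_{\tau r}K_{2\alpha_r^+}T_X^{-1}E_{\tau r}T_X
=F_rK_r+y_{\tau r}^{-1}T_X^{-1}E_{\tau r}T_XK_{2\alpha_r^+}
=y_{\tau r}^{-1}T_X^{-1}C_{\tau r}T_XK_{2\alpha_r^+}.
\]
The middle step uses that $T_X^{-1}E_{\tau r}T_X$ has weight $-\Theta\alpha_r$. All factors on the right lie in $\overline B$.
\end{proof}

\subsection{The $K$-matrix}

In our conventions, the theorem of Balagovi\'c and Kolb reads as follows.

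\begin{Theorem}[{\cite[Proposition 6.1, Corollary 7.7, Theorem 9.5]{BK19}}]\label{BK}
There is an invertible $k\in\mcU$ with the following properties.
\begin{enumerate}
\item[(a)] $kb=\sigma(b)k$ for all $b\in B$.
\item[(b)] $k_1\msR_\sigma k_2=\msR\Delta(k)$.
\item[(c)] $k$ has a leading term $k^0=p\,t_0T_X^{-1}T_0^{-1}$, where $p$ is a positive scalar on each $V_\varpi(\mu)$, in the sense that $k-k^0$ maps $V(\mu)$ into the sum of the $V(w\mu-\gamma)$ with $\gamma>0$ and $\Theta\gamma=-\gamma$.
\end{enumerate}
\end{Theorem}

\begin{Rem}
\upshape
Here is the dictionary. In \cite{BK19} one has a right coideal $\mathscr B$, with generators $F_r-c_rz_{\tau r}T_XE_{\tau r}T_X^{-1}K_r^{-1}$ for $r\notin X$; we take $c_r=q^{(\alpha_r,\Theta\alpha_r-2\rho_X)/2}$. The element $\mathcal K=\mathfrak X\xi T_X^{-1}T_0^{-1}$ constructed there satisfies (a) for $\mathscr B$, and $\Delta\mathcal K=\mathcal K_1\msR_{\sigma,21}\mathcal K_2\msR$. The factor $\mathfrak X$ is $1$ plus terms in $U_q(\mfn)_\gamma$ with $\gamma$ as in (c), and $\xi$ can be taken to be $t_0^{-1}$ times a positive diagonal operator.

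The automorphism $J:E_r\mapsto-q_rF_r$, $F_r\mapsto-q_r^{-1}E_r$, $K_\omega\mapsto K_{-\omega}$ reverses the coproduct, sends $\msR$ to $\msR_{21}$, and fixes each $T_r$ \cite[5.2.3]{Lus93}. Put $J'=J\circ\Ad(K_{(\rho_X-\rho)/2})$. Then $B=J'(\mathscr B)$ and $k=v^{-1}J'(\mathcal K)$, where $v$ is the positive central ribbon element, $\msR_{21}\msR=\Delta(v)(v\otimes v)^{-1}$.

In \cite{BK19} the parameter $q$ is an indeterminate. The identities specialize because $k$ has no pole at our value of $q$. Indeed, (a) and (c) give $\xi_\varpi^*\sigma(b)k=\xi_\varpi^*k^0b$ for monomials $b$ in the $C_r$, and the $\xi_\varpi^*\sigma(b)$ span $V_\varpi^*$ by the proof of Lemma \ref{Cyclic}.
\end{Rem}

For $\gamma$ as in (c), neither $\varpi+\gamma$ nor $w(w\varpi-\gamma)=\varpi+\sigma\gamma$ is a weight of $V_\varpi$. Therefore
\begin{equation}\label{Top}
k\xi_\varpi=k^0\xi_\varpi\quad\text{and}\quad k^*\xi_\varpi=(k^0)^*\xi_\varpi\quad\text{are non-zero vectors of the line }V_\varpi(w\varpi).
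\end{equation}
The same holds for $\sigma(k)$, with leading term $\sigma(k^0)$.

\begin{Prop}\label{Adjoint}
We have $\sigma(k)^*=c^{-1}k$.
\end{Prop}

\begin{proof}
Put $k'=\sigma(k)^*$. Property (a) extends to $\overline B$, so by Lemma \ref{Star} it holds for $k'$ too. Thus $d=k^{-1}k'$ commutes with $\overline B\supseteq B^*$. By \eqref{Top}, $d\xi_\varpi=d_\varpi\xi_\varpi$ for a scalar $d_\varpi$. By Lemma \ref{Cyclic}, $d$ acts on all of $V_\varpi$ by $d_\varpi$.

Applying $\sigma(-)^*$ to both legs of (b) and flipping them gives $k'_1\msR_\sigma k_2'=\Delta^{\mathrm{op}}(k')\msR=\msR\Delta(k')$. Comparison with (b) shows that $\Delta d=d\otimes d$. Some positive tensor power of $V_\varpi$ contains the trivial representation, so $|d_\varpi|=1$. It remains to find the phase. By \eqref{Top},
\[
d_\varpi\|k\xi_\varpi\|^2=\langle k\xi_\varpi,k'\xi_\varpi\rangle=\langle\sigma(k^0)k^0\xi_\varpi,\xi_\varpi\rangle.
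\]
Compare $k^0$ with $g_\theta$ in \eqref{gtheta}. By (S), $\sigma(k^0)k^0$ acts on $\xi_\varpi$ by a positive multiple of the scalar $c^\varpi$ by which $\sigma(g_\theta)g_\theta$ acts classically. Hence $d_\varpi=\overline{c^\varpi}=c^{-\varpi}$.
\end{proof}

Now let $\nu=(\sigma',\epsilon)$ with $\epsilon(I)\subseteq\{\pm1\}$. We also write $\nu$ for the involution $e_r\mapsto\epsilon_re_{\sigma'r}$, $f_r\mapsto\epsilon_rf_{\sigma'r}$ of $\mfg$. The real form $\mfg_\nu$ is the fixed point set of $x\mapsto-\nu(x)^*$, and similarly for $\mfg_\theta$.

\begin{Theorem}\label{SymK}
Assume $\mfg_\nu=\Ad(g)\mfg_\theta$ for some $g\in G$. Then $\sigma'=\sigma$, and $k$ times a suitable invertible central element of $\mcU$ is a $*$-compatible $\nu$-modified universal $K$-matrix $\msK$.
\end{Theorem}

\begin{proof}
The assumption says that
\[
\nu=\Ad(g)\circ\theta\circ\Ad(g^*)=\sigma\circ\Ad(t),\qquad t=\sigma(g)g_\theta g^*.
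\]
Distinct diagram automorphisms lie in distinct outer classes, so $\sigma'=\sigma$. It follows that $t\in T$ and $t^{\alpha_r}=\epsilon_r$. Since $c$ is central and $\sigma(g_\theta)^*=c^{-1}g_\theta$,
\[
\sigma(t)^*=\sigma(g)\sigma(g_\theta)^*g^*=c^{-1}t.
\]
Let $\hat t\in\mcU$ act on $V_\varpi$ by $t^\varpi$, and put $\msK=\hat t^{-1}k$. Then $\sigma(\hat t)^*=c^{-1}\hat t$, so $\sigma(\msK)^*=\msK$ by Proposition \ref{Adjoint}. Also $\hat t\otimes\hat t=\Omega\Delta(\hat t)$ and $\Omega^2=1$, so (b) becomes $\msK_1\msR_\sigma\msK_2=\msR\Omega\Delta(\msK)$. Applying $\varepsilon\otimes\varepsilon$ and using invertibility gives $\varepsilon(\msK)=1$.
\end{proof}

We fix this $\msK$ and its character $\chi$. Like $k$, it satisfies (a), so Lemma \ref{Easy} applies. It also has the triangular form in (c).

\subsection{Comparison of $B_\chi$ and $U_q(\mfu^\theta)$}

\begin{Theorem}\label{SymB}
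We have $B_\chi\subseteq B$ and $\overline{B_\chi}=\overline B$.
\end{Theorem}

\begin{proof}
\emph{The top row.} By \eqref{Top}, $\zeta=\msK^*\xi_\varpi$ is non-zero of weight $w\varpi$. As $\xi_\varpi^*F_r=0$ for all $r$, formula \eqref{Images} gives
\begin{equation}\label{Row}
\bbK_{\xi_\varpi}=(\zeta^*\otimes K_{-\sigma\varpi})\msR.
\end{equation}
Since $w\varpi\in w_0\varpi+Q_X^+$, a weight $w\varpi-\beta$ of $V_\varpi$ with $\beta\geq0$ has $\beta\in Q_X^+$. By \eqref{Rentry}, the entry of \eqref{Row} at a vector of this weight lies in
\begin{equation}\label{RowEntry}
U_q(\mfn^-)_{-\beta}K_{\beta-(1+\Theta)\sigma\varpi}\subseteq B.
\end{equation}
The entries at all other weights vanish.

\emph{The other rows.} For a weight vector $\xi$, Lemma \ref{Easy} and \eqref{DeltaC} give
\begin{equation}\label{Rec}
\bbK_{E_{\sigma r}^*\xi}=\bbK_\xi\,\Delta C_r-q^{(\alpha_{\sigma r},\wt\xi)}C_r\bbK_\xi-\sum_ib_i\bbK_{\sigma(u_i)^*\xi}.
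\end{equation}
Every row on the right is indexed by a vector of weight $\geq\wt\xi$. The vectors $E_{\sigma r}^*\xi$ span the weight spaces below $\varpi$. By descending induction on the weight, all rows lie in $V_\varpi^*\otimes B$. Thus $B_\chi\subseteq B$.

\emph{Density.} Let $\varpi$ be regular, so that $F_r\zeta\neq0$ for $r\in X$. The entries \eqref{RowEntry} at $\zeta$ and at these $F_r\zeta$ are non-zero. The weights $(1+\Theta)\sigma\varpi$ span the fixed space of $\Theta$. Hence the $*$-algebra $\overline{B_\chi}$ contains $K_\omega$ for $\Theta\omega=\omega$, and $F_r,E_r$ for $r\in X$.

For $r\notin X$, take for $\varpi$ the sum $\delta$ of the fundamental weights outside $X$. Then $\sigma\delta=\delta$ and $w\delta=-\delta$. So $\zeta$ is a lowest weight vector, and \eqref{Row} reads $\bbK_{\xi_\delta}=\zeta^*\otimes1$. Evaluating \eqref{Rec} with $\xi=\xi_\delta$ at $\zeta$, we find
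\[
\bbK_{E_{\sigma r}^*\xi_\delta}(\zeta)=\bigl(q^{-(\alpha_r,\delta)}-q^{(\alpha_r,\delta)}\bigr)\|\zeta\|^2\,C_r.
\]
The scalar is non-zero because $q\neq1$, so $C_r\in B_\chi$.
\end{proof}

\subsection{Comparison of $A_\chi$ and $\mcO_q(U^\theta\backslash U)$}

Our second quoted result concerns only the classical group $U$.

\begin{Theorem}[{\cite[Ch.~V, \S4]{Hel84}, \cite[Theorems 2 and 4]{Sug62}, \cite{Vre76}}]\label{CH}
Let $\mu\in P^+$. The irreducible $U$-module of highest weight $\mu$ has a non-zero $U^\theta$-fixed vector if and only if $\Theta\mu=-\mu$ and $(\mu,\alpha_r^\vee)$ is even whenever $\Theta\alpha_r=-\alpha_r$. In that case the character $\mu$ is trivial on $T^\theta$.
\end{Theorem}

Since $T^\theta$ is the kernel of $t\mapsto t\theta(t)^{-1}$, the characters trivial on $T^\theta$ form the lattice $(1-\Theta)P$. Let $\Lambda\subseteq-P^+$ be the set of lowest weights of the irreducible submodules of $\mcO^B=\mcO_q(U^\theta\backslash U)$.

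\begin{Lem}\label{Spherical}
\begin{enumerate}
\item A lowest weight vector $f\in\mcO^B$ has $f(1)\neq0$. Hence $\mcO^B$ is multiplicity free, and for $\lambda\in\Lambda$ it has a unique lowest weight vector $f_\lambda$ of weight $\lambda$ with $f_\lambda(1)=1$.
\item For $\lambda,\lambda'\in\Lambda$ we have $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$.
\item $\Lambda\subseteq(1-\Theta)P$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By Lemma \ref{Cyclic}, each $x\rhd f$ equals $b\rhd f$ for some $b\in B$. Evaluating at $1$ gives $f(x)=\varepsilon(b)f(1)$. So $f(1)=0$ would force $f=0$.

(2) The product is killed by all $F_r$, has weight $\lambda+\lambda'$, and takes the value $1$ at $1$.

(3) For $\Theta\omega=\omega$ we have $q^{(\omega,\lambda)}=f_\lambda(K_\omega)=1$, so $\Theta\lambda=-\lambda$. Suppose $\Theta\alpha_r=-\alpha_r$. Then $\tau r=r$ and $\alpha_r$ is orthogonal to $X$, so $C_r=E_r-F_rK_r$. Put $n=-(\lambda,\alpha_r^\vee)$ and $a_j=f_\lambda(E_r^j)$. For $1\leq j\leq n$, the vector $F_rK_rE_r^j\rhd f_\lambda$ is a non-zero multiple of $E_r^{j-1}\rhd f_\lambda$. So $f_\lambda(C_rE_r^j)=0$ makes $a_{j+1}$ a non-zero multiple of $a_{j-1}$. As $a_0=1$ and $a_{n+1}=0$, the number $n$ is even. Now apply Theorem \ref{CH} to $-\lambda$.
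\end{proof}

\begin{Lem}\label{Extremal}
For every $\varpi\in P^+$, the weight $\lambda=(1-\Theta)w_0\varpi$ lies in $\Lambda$, and $f_\lambda\in A_\chi$.
\end{Lem}

\begin{proof}
Let $M\subseteq A_\chi\subseteq\mcO^B$ be the submodule spanned by the $f_{\xi,\eta}$ for weight vectors $\xi,\eta\in V_\varpi$. By \eqref{Images}, $f_{\xi,\eta}$ has weight $\wt\eta-\sigma\wt\xi$, and $f_{\xi,\eta}(1)=\langle\xi,\msK\eta\rangle$. If this value is non-zero, then $\wt\xi=w\wt\eta-\gamma$ with $\gamma\geq0$ by (c). In that case the weight of $f_{\xi,\eta}$ is
\[
(1-\Theta)\wt\eta+\sigma\gamma\ \geq\ \lambda,
\]
because $\wt\eta\geq w_0\varpi$ and $(1-\Theta)Q^+\subseteq Q^+$. For $\eta=\eta_\varpi$ and $\xi=k^0\eta_\varpi$ the value is non-zero and the weight is $\lambda$. So $\lambda$ is the least weight $\mu$ for which evaluation at $1$ is non-zero on $M(\mu)$.

Choose an irreducible submodule $N\subseteq M$ such that evaluation at $1$ is non-zero on $N(\lambda)$. Its lowest weight is $\leq\lambda$. By Lemma \ref{Spherical}(1) and minimality it is also $\geq\lambda$. Hence $f_\lambda\in N$.
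\end{proof}

\begin{Theorem}\label{SymA}
We have $A_\chi=\mcO_q(U^\theta\backslash U)$.
\end{Theorem}

\begin{proof}
Let $\lambda\in\Lambda$. Every element of $P$ is a difference of two elements of $w_0P^+$. So by Lemma \ref{Spherical}(3) we can write $\lambda=\lambda'-\lambda''$ with $\lambda',\lambda''\in(1-\Theta)w_0P^+$. By Lemma \ref{Extremal}, $f_{\lambda'}$ and $f_{\lambda''}$ lie in the $*$-algebra $A_\chi$, and hence so does $a=f_{\lambda''}^*f_{\lambda'}$. By Lemma \ref{Spherical}(2),
\[
\langle a,f_\lambda\rangle=h(f_{\lambda'}^*f_{\lambda''}f_\lambda)=h(f_{\lambda'}^*f_{\lambda'})>0.
\]
Thus $A_\chi$ has a non-zero isotypic component of lowest weight $\lambda$. This holds for all $\lambda\in\Lambda$, and $A_\chi$ is a submodule of the multiplicity free module $\mcO^B$. So $A_\chi=\mcO^B$.
\end{proof}

\begin{Rem}
\upshape
Lemma \ref{Extremal} alone would not suffice. In type $AII$ with $\mfg=\mathfrak{sl}_8$, it yields (up to sign) the monoid generated by $\varpi_2$, $\varpi_6$, $2\varpi_4$, $\varpi_2+\varpi_4$ and $\varpi_4+\varpi_6$. The spherical weight $\varpi_4$ is reached only as a difference.
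\end{Rem}

\end{document}
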